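\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\dif{{\rm d}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\sF{{\mathscr F}}
\def\sG{{\mathscr G}}
\def\sI{{\mathscr I}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Averaging for hyperbolic-parabolic equations]{A short proof of the averaging principle and normal deviations for stochastic hyperbolic-parabolic equations}
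\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 60F05, 70K70}
\keywords{Stochastic wave equation; averaging principle; normal deviations; conditional expectations}

\begin{abstract}
We give a short proof of the theorems of R\"ockner, Xie and Yang on a stochastic wave equation coupled to a fast stochastic heat equation: strong averaging with order $1/2$, weak averaging with order $1$, and normal deviations with order $1/2$. All three come from one estimate for conditional expectations, in a filtration that knows the slow noise in advance. The coefficients need only be continuous in the fast variable. We make explicit a non-degeneracy condition on the fast noise on which the original proof relies, and show by an example that it cannot simply be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded open set $D\subset\mR^d$. We study the system
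\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_t^2U^\eps_t=\Delta U^\eps_t+f(U^\eps_t,Y^\eps_t)+\dot W^1_t,\\
&\p_tY^\eps_t=\eps^{-1}\big(\Delta Y^\eps_t+g(U^\eps_t,Y^\eps_t)\big)+\eps^{-1/2}\dot W^2_t,\\
&U^\eps_0=u_0,\quad \dot U^\eps_0=v_0,\quad Y^\eps_0=y_0,
\end{aligned}\right.
\end{equation}
on $[0,T]\times D$, with Dirichlet boundary conditions and independent Wiener processes $W^1,W^2$. For small $\eps$ the wave $U^\eps$ is close to the solution $\bar U$ of an averaged equation, and $Z^\eps:=(U^\eps-\bar U)/\sqrt\eps$ is close in law to the solution of a linear equation.

\vspace{1mm}
Results of this type go back to Khasminskii \cite{K}. For parabolic systems, rates of convergence were found by Br\'ehier \cite{Br1,Br2}, and normal deviations by Cerrai \cite{Ce} and Wang and Roberts \cite{WR}. For (\ref{sys}), Fu, Wan, Liu and Liu obtained the strong order $1/4$ in \cite{F1}, and the weak order in \cite{F2} when $g$ does not depend on $u$. R\"ockner, Xie and Yang \cite{RXY} then treated the fully coupled system with H\"older coefficients. They obtained the strong order $1/2$, the weak order $1$, and the order $1/2$ for normal deviations. Theirs is the only proof of these rates that we know. It combines a Galerkin scheme, two Kolmogorov equations, three fluctuation lemmas, and the second order regularity theory for Poisson equations from \cite{RXY0}.

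\vspace{1mm}
Here we prove these rates, see {\bf Theorems \ref{main1} and \ref{main2}}, without those tools. Let $\mE_s$ denote expectation given the past up to time $s$ \emph{and the whole path of $W^1$}. Since the slow equation is of second order in time, this information determines $U^\eps_t$ up to an error of order $(t-s)^2$. Freezing the slow variable at the predicted value shows that the centered forcing $\zeta_t$ satisfies
$$
\mE_s\zeta_t=\cO\big(\eps+e^{-c(t-s)/\eps}\big).
$$
The strong rate follows from a double integration. As $\bar U$ is known at time $0$, the weak rate follows by linearizing around $\bar U$ and taking $s=0$. The same linearization reduces the normal deviations to a comparison with a conditionally Gaussian variable. We need only one derivative of the frozen semigroup, and we prove its bound along with the ergodicity.

\vspace{1mm}
One hypothesis needs comment. The Poisson theorem \cite[Theorem 3.1]{RXY} is quoted from \cite[Theorem 3.2]{RXY0}, which assumes a quantitative non-degeneracy of $W^2$. That assumption is not repeated in \cite{RXY}. We impose a weaker form of it, {\bf (H3)} below. The appendix shows that the quoted theorem itself implies {\bf (H3)}, and that the main theorem of \cite{RXY} is false if the assumption is simply left out. Thus we cover every domain and noise for which the Poisson theorem holds, and we make no claim when {\bf (H3)} fails. These comments concern the arXiv versions of the two papers.

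\vspace{1mm}
Several ingredients are borrowed. Freezing the slow variable is Khasminskii's idea. Conditioning on the slow path, together with gradient bounds, appears in Pepin \cite{Pe}. Lemma \ref{frozen} is essentially known, see \cite{CG,RXY0}; our proof uses an estimate of Bakry and Ledoux \cite{BL} and the Hairer--Mattingly proof \cite{HM} of Harris' theorem. The moment computation in Subsection 4.2 is a continuous-time form of an argument for dependent sums, see Rio \cite{Ri}. Section 5 uses Lindeberg's replacement method.

\vspace{1mm}
Section 2 contains the statements, and Section 3 the estimates for the frozen equation and the moment bounds. The two theorems are proved in Sections 4 and 5. Neither proof uses the appendix.

\vspace{1mm}
{\bf Notations.} Let $H=L^2(D)$, with norm $\|\cdot\|$, and $\rho(y):=1+\|y\|$. For a Borel map $\phi$ on $H$, put $[\phi]_p:=\sup_y\|\phi(y)\|/\rho(y)^p$ and $\mu\phi:=\int\phi\,\dif\mu$. The symbol $\nabla$ is the derivative in $y\in H$. By $C_b^k$ we mean real functions with bounded Fr\'echet derivatives of orders $1,\dots,k$. For a random variable $\Theta$ in a normed space, we write
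$$
\Theta=\cO(a)\quad\text{if}\quad(\mE\|\Theta\|^q)^{1/q}\leq C_q\,a\ \text{ for every }q\geq1,
$$
with $C_q$ independent of $\eps\in(0,1]$ and of all time variables. Such bounds can be multiplied, integrated in time and conditioned, by the inequalities of H\"older, Minkowski and Jensen.

\section{Assumptions and main results}

Let $A$ be the Dirichlet Laplacian, with orthonormal eigenbasis $Ae_n=-\lambda_ne_n$, $0<\lambda_1\leq\lambda_2\leq\cdots$. The space $H^\alpha$ has norm $\|x\|_\alpha=\|(-A)^{\alpha/2}x\|$, and we set
$$
\cH^1:=H^1\times H,\qquad\cH:=H\times H^{-1}.
$$
The $W^i$ are independent $(\sF_t)$-Wiener processes with covariances $Q_ie_n=\beta_{i,n}e_n$, $\beta_{i,n}>0$. Throughout Sections 2--5 we assume:

\vspace{1mm}
\noindent{\bf (H1)} $f,g:\mR^2\to\mR$ are continuous and twice differentiable in the first variable. The functions $g$, $\p_u^if$, $\p_u^ig$ $(i=1,2)$ are bounded, and $|f(u,y)|\leq C(1+|u|+|y|)$.

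\vspace{1mm}
\noindent{\bf (H2)} $\sum_n\beta_{1,n}<\infty$ and $\sum_n\beta_{2,n}/\lambda_n<\infty$.

\vspace{1mm}
\noindent{\bf (H3)} $\displaystyle\int_0^1\Lambda_t\,\dif t<\infty$, where $\displaystyle\Lambda_t:=\sup_n\Big(\frac{2\lambda_n}{\beta_{2,n}(e^{2\lambda_nt}-1)}\Big)^{1/2}$.

\vspace{1mm}
Let $F,G:H\times H\to H$ be the Nemytskii operators of $f,g$. For $u\in H$, the frozen equation is
\begin{equation}\label{froz}
\dif Y^u_t=\big(AY^u_t+G(u,Y^u_t)\big)\dif t+\dif W^2_t,\qquad Y_0^u=y.
\end{equation}
Solutions of (\ref{sys}) and (\ref{froz}) are mild, and may be weak in the probabilistic sense. They exist by the usual compactness argument (cf.\ \cite[Chapter 8]{DZ}), because $G$ is bounded and continuous and $e^{tA}$ is compact. Our results hold for every solution of (\ref{sys}). By Lemma \ref{frozen}, (\ref{froz}) defines a Markov semigroup $P^u_t$ with a unique invariant law $\mu^u$. With $\bar F(u):=\mu^uF(u,\cdot)$, the averaged equation reads
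\begin{equation}\label{ave}
\p_t^2\bar U_t=A\bar U_t+\bar F(\bar U_t)+\dot W^1_t,\qquad \bar U_0=u_0,\quad\dot{\bar U}_0=v_0.
\end{equation}
Write $X^\eps=(U^\eps,\dot U^\eps)$ and $\bar X=(\bar U,\dot{\bar U})$.

\begin{theorem}\label{main1}
Assume {\bf (H1)--(H3)}, and let $u_0\in H^1$, $v_0,y_0\in H$. Then:

\vspace{1mm}
\noindent(i) (strong convergence) for every $q\geq1$,
\begin{equation}\label{strong}
\mE\sup_{t\leq T}\|X^\eps_t-\bar X_t\|_{\cH^1}^q\leq C\eps^{q/2};
\end{equation}
(ii) (weak convergence) for every $\varphi\in C_b^2(\cH^1)$,
\begin{equation}\label{weak}
\sup_{t\leq T}\big|\mE\varphi(X^\eps_t)-\mE\varphi(\bar X_t)\big|\leq C\eps.
\end{equation}
\end{theorem}

To describe the fluctuations, set $\delta F(u,y):=F(u,y)-\bar F(u)$ and
$$
\Psi(u,\cdot):=\int_0^\infty P^u_t\,\delta F(u,\cdot)\,\dif t,\qquad
\Gamma(u):=\mu^u\big[(\delta F\otimes\Psi+\Psi\otimes\delta F)(u,\cdot)\big].
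$$
The trace class operator $\Gamma(u)$ is nonnegative, being the limiting covariance of $t^{-1/2}\int_0^t\delta F(u,Y^u_s)\dif s$ in equilibrium. Let $\sigma\sigma^*=\Gamma$; this is the definition of $\sigma$ in \cite{RXY}, read as an identity of quadratic forms. Take a cylindrical Wiener process $W$ independent of $\sF_\infty$, and let $\bar Z$ solve
\begin{equation}\label{lim}
\p_t^2\bar Z_t=A\bar Z_t+D\bar F(\bar U_t)\bar Z_t+\sigma(\bar U_t)\dot W_t,\qquad\bar Z_0=\dot{\bar Z}_0=0.
\end{equation}

\begin{theorem}[Normal deviations]\label{main2}
Under the assumptions of Theorem \ref{main1}, for every $\varphi\in C_b^3(\cH)$,
$$
\sup_{t\leq T}\big|\mE\varphi(Z^\eps_t,\dot Z^\eps_t)-\mE\varphi(\bar Z_t,\dot{\bar Z}_t)\big|\leq C\sqrt\eps.
$$
\end{theorem}

\begin{remark}\label{rem}
(i) The hypotheses of \cite{RXY} imply {\bf (H1)} and {\bf (H2)}. Taking $\varphi$ to depend on one component gives the estimates of \cite[Theorems 2.1 and 2.3]{RXY}. No H\"older exponent enters our constants. The noise condition in \cite[(A2)]{RXY0} is $\int_0^T\Lambda_t^{1+\theta}\dif t<\infty$ for a certain $\theta\geq1/2$, which implies {\bf (H3)}.

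\vspace{1mm}
(ii) If $\beta_{2,n}\geq c\lambda_n^{-\gamma}$ with $0\leq\gamma<1$, then $\Lambda_t\leq Ct^{-(1+\gamma)/2}$ and {\bf (H3)} holds. Conversely, $\Lambda$ is decreasing, so {\bf (H3)} bounds $t\Lambda_t$ near $0$, and $t=1/\lambda_n$ gives $\beta_{2,n}\geq c/\lambda_n$. Since $\lambda_n\leq Cn^{2/d}$, our assumptions force $d\leq3$, and hence $H^1\subset L^4(D)$. The choice $Q_2=(-A)^{-3/4}$ is admissible for $d=1,2,3$. If $Q_2$ must have finite trace, as in \cite{RXY,RXY0}, then only $d=1$ is compatible with {\bf (H3)}.
\end{remark}

\section{Preliminaries}

\subsection{The frozen equation}
In this subsection $(\sG_t)$ is any filtration for which $W^2$ is a Wiener process, and $\mE_s:=\mE[\,\cdot\,|\sG_s]$. Put $W_A(t):=\int_0^te^{(t-r)A}\dif W^2_r$. We consider processes of the form
\begin{equation}\label{Yb}
Y_t=e^{tA}y+\int_0^te^{(t-r)A}b_r\,\dif r+W_A(t),
\end{equation}
where $b$ is progressively measurable and $\|b_r\|\leq\|G\|_\infty$. By {\bf (H2)} the Gaussian variables $W_A(t)$ are bounded in every $L^p(\Omega;H)$. Therefore
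\begin{equation}\label{momY}
(\mE\|Y_t\|^p)^{1/p}\leq e^{-\lambda_1t}\|y\|+C_p,\qquad t\geq0.
\end{equation}

\begin{lemma}\label{frozen}
The solutions of (\ref{froz}) define a Markov semigroup $P^u_t$ with a unique invariant law $\mu^u$. For each $p\geq1$ there are $C,c>0$ and a function $\kappa$, all independent of $u$, such that $\int_0^\infty(1+t)\kappa(t)\dif t<\infty$ and
\begin{equation}\label{mix}
[P^u_t\phi-\mu^u\phi]_p\leq Ce^{-ct}[\phi]_p,\qquad[\nabla P^u_t\phi]_p\leq\kappa(t)[\phi]_p.
\end{equation}
Moreover, every process (\ref{Yb}) satisfies, for $s\leq t$,
\begin{equation}\label{duh}
\mE_s\phi(Y_t)=P^u_{t-s}\phi(Y_s)+\int_s^t\mE_s\big\<b_r-G(u,Y_r),\nabla P^u_{t-r}\phi(Y_r)\big\>\dif r.
\end{equation}
Here $u$ and $\phi$ may be random, if they are $\sG_s$-measurable and $\mE[\phi]_p^2<\infty$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We begin with the semigroup $R_t\phi(y):=\mE\phi(e^{tA}y+W_A(t))$. If $\Sigma_t$ is the covariance of $W_A(t)$, then $\Lambda_t=\|\Sigma_t^{-1/2}e^{tA}\|$. By the Cameron--Martin formula, $R_t\phi$ is continuously differentiable and
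\begin{equation}\label{CM}
\<\nabla R_t\phi(y),h\>=\mE\big[\phi(e^{tA}y+W_A(t))\,\gamma_{t,h}\big],
\end{equation}
where $\gamma_{t,h}$ is centered Gaussian with variance at most $\Lambda_t^2\|h\|^2$. In particular $[\nabla R_t\phi]_p\leq C\Lambda_t[\phi]_p$. If $\phi$ is a bounded $C_b^2$ function of finitely many coordinates, the finite dimensional It\^o formula for $R_{t-r}\phi(Y_r)$ gives
\begin{equation}\label{duh0}
\mE_s\phi(Y_t)=R_{t-s}\phi(Y_s)+\int_s^t\mE_s\<b_r,\nabla R_{t-r}\phi(Y_r)\>\dif r.
\end{equation}
By (\ref{CM}) and {\bf (H3)}, this identity passes to pointwise limits along which $[\phi]_p$ is bounded. The monotone class theorem and truncation extend it to all $\phi$ in the statement, including the random ones.

\vspace{1mm}
\noindent{\bf Step 2.} Write $G=G(u,\cdot)$. We solve
\begin{equation}\label{volt}
w_t=R_t\phi+\int_0^tR_{t-r}\<G,\nabla w_r\>\,\dif r
\end{equation}
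by its Picard series. The gradient of the $n$-th term has norm at most $e^{at}\ell^{*n}(t)[\phi]_p$, where $\ell(t)=Ce^{-at}\Lambda_t$ and $a$ is so large that $\int_0^\infty\ell\leq1/2$. Thus $\int_0^\infty\ell^{*n}\leq2^{-n}$. Since $\ell$ is decreasing, also $\ell^{*n}(t)\leq n2^{1-n}\ell(t/n)\leq n^22^{-n}/t$. So the series converges, $w$ is jointly measurable in $(t,u,y)$, and $[\nabla w_t]_p\leq\kappa_0(t)[\phi]_p$ for a finite function $\kappa_0$ that is integrable on bounded intervals.

Apply (\ref{duh0}) on $[s,r]$ to the function $\<G,\nabla w_{t-r}\>$, integrate over $r\in[s,t]$, and add the result to (\ref{duh0}). By Fubini's theorem and (\ref{volt}),
$$
\mE_s\phi(Y_t)+\int_s^t\mE_s\<G,\nabla w_{t-r}\>(Y_r)\dif r=w_{t-s}(Y_s)+\int_s^t\mE_s\<b_r,\nabla w_{t-r}(Y_r)\>\dif r.
$$
For $b_r=G(Y_r)$ the integrals cancel. Hence every solution of (\ref{froz}) is Markov, with $P^u_t\phi=w_t$. For general $b$ we obtain (\ref{duh}).

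\vspace{1mm}
\noindent{\bf Step 3.} We show that the laws $P^u_1(y,\cdot)$ overlap. Let $\Phi$ be the standard normal distribution function, and let $I:=\Phi'\circ\Phi^{-1}$, which is concave. The integral of a standard normal variable over an event of probability $m$ is at most $I(m)$. So (\ref{CM}) gives $\|\nabla R_t1_E\|\leq\Lambda_tI(R_t1_E)$ for Borel sets $E$. By (\ref{duh0}) and Jensen's inequality, $m(r):=\mE R_{1-r}1_E(Y^u_r)$ satisfies
$$
|m'(r)|\leq\|G\|_\infty\Lambda_{1-r}I(m(r)).
$$
We integrate this bound over $r\in[0,1]$, and the gradient bound for $t=1$ along the segment $[0,y]$. Since $(\Phi^{-1})'=1/I$, we find
$$
\Phi\big(z-C\rho(y)\big)\leq P^u_1(y,E)\leq\Phi\big(z+C\rho(y)\big),\qquad z:=\Phi^{-1}(R_11_E(0))\in[-\infty,\infty].
$$
Consequently $|P^u_1(y,E)-P^u_1(y',E)|\leq2\Phi(CR)-1<1$ whenever $\rho(y),\rho(y')\leq R$.

\vspace{1mm}
\noindent{\bf Step 4.} By (\ref{momY}), $\mE\|Y^u_1\|^p\leq\gamma\|y\|^p+C_1$ for some $\gamma<1$. Let $(Y,Y')$ be a maximal coupling of $P^u_1(y,\cdot)$ and $P_1^u(y',\cdot)$, and put $v=\|y\|^p+\|y'\|^p$. Step 3 gives $\delta>0$ with $\mP(Y\neq Y')\leq1-\delta$ for $v\leq v_*:=4C_1/(1-\gamma)$. Let $V(y,y'):=1+\theta v$ with $\theta=\delta/(4C_1)$. Then
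$$
\mE\big[V(Y,Y')1_{Y\neq Y'}\big]\leq\mP(Y\neq Y')+\theta(\gamma v+2C_1)\leq
\begin{cases}1-\frac\delta2+\gamma\theta v,&v\leq v_*,\\[1mm] 1+\frac{1+\gamma}2\theta v,&v>v_*.\end{cases}
$$
In both cases this is at most $\alpha V(y,y')$, for a fixed $\alpha<1$. So $P^u_1$ contracts the seminorm $\sup|\phi(y)-\phi(y')|/V(y,y')$. Together with (\ref{momY}), this gives
$$
|P^u_t\phi(y)-P^u_t\phi(y')|\leq Ce^{-ct}[\phi]_pV(y,y').
$$
Integrating in $y'$ against $P^u_s(y,\cdot)$ shows that $P^u_t(y,\cdot)$ is Cauchy in weighted total variation. Its limit $\mu^u$ does not depend on $y$, is the unique invariant law, and satisfies the first bound in (\ref{mix}). The second holds with $\kappa=\kappa_0$ on $(0,1]$. For $t>1$ it holds with $\kappa(t)=Ce^{-ct}$, because $\nabla P^u_t\phi=\nabla P^u_1(P^u_{t-1}\phi-\mu^u\phi)$.
\end{proof}

Testing against unit vectors, we may also use the lemma for Hilbert space valued $\phi$. We next study the dependence on $u$. Let $F'(u,y)$ be multiplication by $\p_uf(u,y)$. The map $F$ is Lipschitz in $u$, uniformly in $y$, and by Remark \ref{rem}(ii),
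\begin{equation}\label{tay}
\|F(u+h,y)-F(u,y)-F'(u,y)h\|\leq C\|h\|_{L^4}^2\leq C\|h\|_1^2.
\end{equation}
The same is true of $G$.

\begin{lemma}\label{reg}
The map $\bar F$ has linear growth and is G\^ateaux differentiable on $H$. For $u'=u+h$, with $\|\cdot\|_{\rm tr}$ the trace norm,
\begin{align}
\|\bar F(u')-\bar F(u)\|+\|D\bar F(u)h\|&\leq C\rho(u)\|h\|,\label{lip}\\
\|\bar F(u')-\bar F(u)-D\bar F(u)h\|&\leq C\rho(u)\|h\|_1^2,\label{quad}\\
\|\Gamma(u')-\Gamma(u)\|_{\rm tr}&\leq C\big(\rho(u)+\rho(u')\big)^2\|h\|.\label{gam}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{momY}) the moments of $\mu^u$ are bounded in $u$, which gives the linear growth. Let $\cR^u\phi:=\int_0^\infty(P^u_t\phi-\mu^u\phi)\dif t$. By (\ref{mix}), $[\cR^u\phi]_p+[\nabla\cR^u\phi]_p\leq C[\phi]_p$. Put
$$
k_r:=\<G(u',\cdot)-G(u,\cdot),\nabla P^u_r\phi\>,\qquad\text{so that}\quad[k_r]_p\leq C\kappa(r)\|h\|[\phi]_p.
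$$
Formula (\ref{duh}) for $Y^{u'}$ reads $P^{u'}_t\phi-P^u_t\phi=\int_0^tP^{u'}_{t-r}k_r\,\dif r$. We first let $t\to\infty$, and then subtract the limit and integrate in $t$. This yields
\begin{equation}\label{pert}
\mu^{u'}\phi-\mu^u\phi=\int_0^\infty\mu^{u'}k_r\,\dif r,\qquad
\cR^{u'}\phi-\cR^u\phi=\int_0^\infty\big(\cR^{u'}k_r-r\mu^{u'}k_r\big)\dif r.
\end{equation}
Therefore
\begin{equation}\label{mulip}
|\mu^{u'}\phi-\mu^u\phi|+[\cR^{u'}\phi-\cR^u\phi]_p\leq C\|h\|[\phi]_p.
\end{equation}
Now $\Psi(u,\cdot)=\cR^uF(u,\cdot)$, so $[\nabla\Psi(u,\cdot)]_1\leq C\rho(u)$. The first identity in (\ref{pert}) gives
$$
\bar F(u')-\bar F(u)=\mu^{u'}\big[F(u',\cdot)-F(u,\cdot)+\nabla\Psi(u,\cdot)\big(G(u',\cdot)-G(u,\cdot)\big)\big].
$$
Define $D\bar F(u)h:=\mu^u[F'(u,\cdot)h+\nabla\Psi(u,\cdot)G'(u,\cdot)h]$. Then (\ref{lip}) is immediate, and (\ref{quad}) follows from (\ref{tay}) and (\ref{mulip}). As $H^1$ is dense in $H$, these two bounds identify $D\bar F(u)$ as the G\^ateaux derivative. Finally, (\ref{gam}) follows from (\ref{lip}) and (\ref{mulip}) by changing $\delta F$, $\Psi$ and $\mu^u$ one at a time.
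\end{proof}

\subsection{Moment estimates}
From now on we drop the superscript $\eps$ from $X,U,Y$. Let $\cA(u,v):=(v,Au)$, $Bh:=(0,h)$ and $\Pi(u,v):=u$. The group $e^{t\cA}$ is unitary on both $\cH^1$ and $\cH$, and
\begin{equation}\label{mild}
X_t=X^0_t+\int_0^te^{(t-r)\cA}BF(U_r,Y_r)\dif r,
\end{equation}
where $X^0_t:=e^{t\cA}(u_0,v_0)+\int_0^te^{(t-r)\cA}B\,\dif W^1_r$ is a continuous Gaussian process in $\cH^1$. The process $\bar X$ solves (\ref{mild}) with $\bar F(\bar U_r)$ in place of $F(U_r,Y_r)$. By Lemma \ref{reg} this equation has a unique solution for each path of $X^0$. Thus $\bar X$ is a function of $W^1$.

By Fernique's theorem, $\Xi:=\sup_{t\leq T}\|X^0_t\|_{\cH^1}$ has all exponential moments. Linear growth and Gronwall's lemma give
$$
\sup_{t\leq T}\|X_t\|_{\cH^1}\leq C\Big(\Xi+\int_0^T\rho(Y_r)\dif r\Big),\qquad L:=\sup_{t\leq T}\rho(\bar U_t)\leq C(1+\Xi).
$$
The process $t\mapsto Y_{\eps t}$ has the form (\ref{Yb}), with a rescaled Wiener process. So (\ref{momY}) yields, for every constant $C$,
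\begin{equation}\label{mom}
\|Y_t\|+\|X_t\|_{\cH^1}+e^{CL}=\cO(1),\qquad\|U_t-U_s\|=\cO(|t-s|).
\end{equation}

\section{Strong and weak convergence in the averaging principle}

\subsection{Fluctuation estimates}
For the rest of the proof we take
$$
\sG_s:=\sF_s\vee\sigma(W^1_r,W_r:r\geq0),\qquad\mE_s:=\mE[\,\cdot\,|\sG_s],\qquad\zeta_t:=\delta F(U_t,Y_t).
$$
By independence, $W^2$ is a $(\sG_s)$-Wiener process. The paths of $X^0$ and $\bar X$ are $\sG_0$-measurable, and $\zeta_t=\cO(1)$.

\begin{lemma}[Freezing]\label{freeze}
Let $0\leq s\leq t\leq T$, and let $u$ and $\phi$ be $\sG_s$-measurable, with $\|U_t-u\|=\cO(a)$ and $[\phi]_p=\cO(1)$. Then
$$
\mE_s\phi(Y_t)=P^u_{(t-s)/\eps}\phi(Y_s)+\cO(a+\eps)=\mu^u\phi+\cO\big(a+\eps+e^{-c(t-s)/\eps}\big).
$$
\end{lemma}

\begin{proof}
We use (\ref{duh}) on the fast time scale. With $r=t-\eps\theta$, it says that
$$
\mE_s\phi(Y_t)-P^u_{(t-s)/\eps}\phi(Y_s)=\int_0^{(t-s)/\eps}\mE_s\big\<G(U_r,Y_r)-G(u,Y_r),\nabla P^u_\theta\phi(Y_r)\big\>\dif\theta.
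$$
By (\ref{mix}) and (\ref{mom}) the integrand is $\cO((a+\eps\theta)\kappa(\theta))$, so the integral is $\cO(a+\eps)$. The second equality follows from (\ref{mix}).
\end{proof}

\begin{lemma}\label{key}
For $0\leq s\leq t\leq T$, in the norm of $H$,
$$
U_t-\mE_sU_t=\cO\big((t-s)^2\big),\qquad\mE_s\zeta_t=\cO\big(\eps+e^{-c(t-s)/\eps}\big).
$$
\end{lemma}

\begin{proof}
By (\ref{mild}), $U_t$ is the sum of a $\sG_s$-measurable variable and
$$
\int_s^t(-A)^{-1/2}\sin\big((t-r)(-A)^{1/2}\big)F(U_r,Y_r)\,\dif r.
$$
The operator in the integral has norm at most $t-r$, which proves the first bound.

If $t-s\leq\sqrt\eps$, let $u=\mE_sU_t$. Then $U_t-u=\cO(\eps)$, so $\zeta_t=\delta F(u,Y_t)+\cO(\eps)$ by (\ref{lip}). The second bound is now Lemma \ref{freeze} with $\phi=\delta F(u,\cdot)$ and $a=\eps$. If $t-s>\sqrt\eps$, then $\mE_s\zeta_t=\mE_s\mE_{t-\sqrt\eps}\,\zeta_t=\cO(\eps)$, since $e^{-c/\sqrt\eps}\leq C\eps$.
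\end{proof}

\subsection{Proof of Theorem \ref{main1} (strong convergence)}
Put $j_r:=e^{-r\cA}B\zeta_r$ and $J_t:=\int_0^tj_r\dif r$. Fix $0\leq a<b\leq T$ and an even integer $q\geq4$. Let $h(x):=\|x\|_{\cH^1}^q$ and $m^q:=\sup_{a\leq t\leq b}\mE h(J_t-J_a)$, which is finite. We apply the fundamental theorem of calculus twice and condition on $\sG_s$. By H\"older's inequality and Lemma \ref{key},
\begin{align*}
\mE h(J_t-J_a)&=\int_a^t\!\int_a^r\mE\,D^2h(J_s-J_a)(j_s,\mE_sj_r)\,\dif s\,\dif r\\
&\leq Cm^{q-2}\int_a^b\!\int_a^r\big(\eps+e^{-c(r-s)/\eps}\big)\dif s\,\dif r\leq Cm^{q-2}\eps(b-a).
\end{align*}
Hence $m^2\leq C\eps(b-a)$. Kolmogorov's continuity criterion, applied to $J/\sqrt\eps$, gives $\sup_{t\leq T}\|J_t\|_{\cH^1}=\cO(\sqrt\eps)$. Finally,
$$
X_t-\bar X_t=e^{t\cA}J_t+\int_0^te^{(t-r)\cA}B\big(\bar F(U_r)-\bar F(\bar U_r)\big)\dif r.
$$
By (\ref{lip}) with $u=\bar U_r$, Gronwall's lemma and (\ref{mom}),
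$$
\sup_{t\leq T}\|X_t-\bar X_t\|_{\cH^1}\leq e^{CL}\sup_{t\leq T}\|J_t\|_{\cH^1}=\cO(\sqrt\eps).
$$
This is (\ref{strong}).\qed

\subsection{Proof of Theorem \ref{main1} (weak convergence)}
Let $\cU(t,r)$ be the evolution family generated by $\cA_t:=\cA+BD\bar F(\bar U_t)\Pi$. It is $\sG_0$-measurable. By (\ref{lip}), $\cA_t-\cA$ has norm at most $CL$ on both $\cH^1$ and $\cH$, so $\cU(t,r)$ has norm at most $e^{CL}$ on both spaces. By (\ref{quad}) and (\ref{strong}),
$$
\bar F(U_r)-\bar F(\bar U_r)=D\bar F(\bar U_r)(U_r-\bar U_r)+\cO(\eps).
$$
Variation of constants therefore gives, in $\cH^1$,
\begin{equation}\label{lin}
X_t-\bar X_t=\int_0^t\cU(t,r)B\zeta_r\,\dif r+\cO(\eps).
\end{equation}
Lemma \ref{key} with $s=0$ now shows that $\mE_0(X_t-\bar X_t)=\cO(\eps)$. Since $\bar X_t$ is $\sG_0$-measurable, Taylor's formula and (\ref{strong}) yield
$$
\big|\mE\varphi(X_t)-\mE\varphi(\bar X_t)\big|\leq\big|\mE\big[D\varphi(\bar X_t)\,\mE_0(X_t-\bar X_t)\big]\big|+C\,\mE\|X_t-\bar X_t\|_{\cH^1}^2\leq C\eps.
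$$
This is (\ref{weak}).\qed

\section{Normal deviations}

\subsection{Interpolation}
We prove Theorem \ref{main2} at time $T$; the same constants work for all earlier times. Put $\tau:=\sqrt\eps$ and $K_t:=\cU(T,t)B$. Since $\cA_t:\cH^1\to\cH$ has norm at most $CL$, we have for $r\leq t$, as operators from $H$ to $\cH$,
\begin{equation}\label{K}
K_t=\cO(1),\qquad K_r-K_t=\cU(T,t)\int_r^t\cA_s\,\cU(s,r)B\,\dif s=\cO(t-r).
\end{equation}
Define
$$
S_t:=\frac1\tau\int_0^tK_r\zeta_r\,\dif r,\qquad N_t:=\int_t^TK_r\sigma(\bar U_r)\,\dif W_r,
$$
the latter being a Wiener integral given $W^1$. The process $N$ is $\sG_0$-measurable. By (\ref{lin}) and (\ref{lim}),
$$
(Z^\eps_T,\dot Z^\eps_T)=S_T+\cO(\tau),\qquad(\bar Z_T,\dot{\bar Z}_T)=N_0.
$$
Given $\sF_\infty$, the path $S$ is deterministic and $N$ is Gaussian with independent increments. Differentiating $\mE\varphi(S_t+N_t)$ in $t$ thus gives
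\begin{equation}\label{lind}
\mE\varphi(S_T)-\mE\varphi(N_0)=\int_0^T\Big(\sI_t-\frac12\mE\Tr\big[K_t^*D^2\varphi(S_t+N_t)K_t\Gamma(\bar U_t)\big]\Big)\dif t,
\end{equation}
where $\sI_t:=\tau^{-1}\mE[D\varphi(S_t+N_t)K_t\zeta_t]$. It remains to bound (\ref{lind}) by $C\tau$.

\subsection{Proof of Theorem \ref{main2}}
Fix $t$, and let $M_r:=D^2\varphi(S_r+N_t)$ for $r\leq t$. This bilinear form is bounded and $\sG_r$-measurable. Its derivative
$$
\dot M_r=\tau^{-1}D^3\varphi(S_r+N_t)(K_r\zeta_r,\cdot,\cdot)
$$
is $\sG_r$-measurable and $\cO(1/\tau)$. Expanding $D\varphi(S_t+N_t)$ from a time $s\leq t$ and conditioning, we get
\begin{equation}\label{It}
\sI_t=\frac1\tau\mE\big[D\varphi(S_s+N_t)K_t\mE_s\zeta_t\big]+\frac1\eps\int_s^t\mE\,M_r(K_r\zeta_r,K_t\mE_r\zeta_t)\,\dif r.
\end{equation}
With $s=0$, Lemma \ref{key} gives $|\sI_t|\leq C(1+\tau^{-1}e^{-ct/\eps})$. So the times $t\leq2\tau$ contribute at most $C\tau$ to (\ref{lind}).

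For $t>2\tau$ we take $s=t-\tau$. The first term of (\ref{It}) is then $\cO(\tau)$ by Lemma \ref{key}. In the second term we substitute $r=t-\eps\theta$, $0\leq\theta\leq1/\tau$, and proceed in two steps.

\vspace{1mm}
\noindent{\bf Step 1.} We freeze the slow variable. Let $u:=\mE_{t-2\tau}U_t$ and $\phi:=K_t\,\delta F(u,\cdot)$. By Lemma \ref{key} and (\ref{mom}), $U_t-u=\cO(\eps)$ and $U_r-u=\cO(\tau)$. Hence (\ref{lip}), (\ref{K}) and Lemma \ref{freeze} give
$$
K_r\zeta_r=\phi(Y_r)+\cO(\tau),\qquad K_t\mE_r\zeta_t=P^u_\theta\phi(Y_r)+\cO(\eps).
$$
Since $\mu^u\phi=0$, we have $[P^u_\theta\phi]_1=\cO(e^{-c\theta})$. For a bilinear form $M$, write $\chi_M(y):=M(\phi(y),P^u_\theta\phi(y))$. Then
\begin{equation}\label{s1}
\mE\,M_r(K_r\zeta_r,K_t\mE_r\zeta_t)=\mE\chi_{M_r}(Y_r)+\cO(\eps+\tau e^{-c\theta}).
\end{equation}

\noindent{\bf Step 2.} We average over $Y_r$. Set $\tilde\chi_M:=\chi_M-\mu^u\chi_M$. By linearity in $M$,
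$$
\tilde\chi_{M_r}=\tilde\chi_{M_{r-\tau}}+\int_{r-\tau}^r\tilde\chi_{\dot M_s}\,\dif s.
$$
As $r-\tau\geq t-2\tau$, the two centered functions on the right are measurable for $\sG_{r-\tau}$ and $\sG_s$, respectively. Their norms $[\,\cdot\,]_2$ are $\cO(e^{-c\theta})$ and $\cO(e^{-c\theta}/\tau)$. Lemma \ref{freeze}, with final time $r$ and $a=\tau$, gives
$$
|\mE\tilde\chi_{M_r}(Y_r)|\leq Ce^{-c\theta}\Big(\tau+\frac1\tau\int_{r-\tau}^r\big(\tau+e^{-c(r-s)/\eps}\big)\dif s\Big)\leq C\tau e^{-c\theta}.
$$
Moreover $M_r-M_t=\cO(\tau\theta)$. So (\ref{s1}) equals
$$
\mE\,\mu^u\big[M_t(\phi,P^u_\theta\phi)\big]+\cO\big(\eps+\tau(1+\theta)e^{-c\theta}\big).
$$
We integrate over $\theta\in[0,1/\tau]$ and extend the main term to $[0,\infty)$, at a cost of $\cO(e^{-c/\tau})$. Since $\int_0^\infty P^u_\theta\phi\,\dif\theta=K_t\Psi(u,\cdot)$ and $M_t$ is symmetric,
$$
\sI_t=\frac12\mE\Tr\big[K_t^*M_tK_t\Gamma(u)\big]+\cO(\tau).
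$$
By (\ref{strong}), $u-\bar U_t=\cO(\tau)$, so (\ref{gam}) lets us replace $\Gamma(u)$ by $\Gamma(\bar U_t)$. The integrand in (\ref{lind}) is therefore $\cO(\tau)$ for $t>2\tau$, and the theorem follows.\qed

\appendix
\section{The condition on the fast noise}

Here we do not assume {\bf (H3)}, and $Q_1,Q_2$ have finite trace as in \cite{RXY}. We first show that the Poisson theorem used there cannot hold without {\bf (H3)}. The hypothesis below is a special case of the conclusion of \cite[Theorem 3.1]{RXY}.

\begin{proposition}
Let $g=0$, with Gaussian invariant law $\mu$, and let $\eta\in(0,1)$. Suppose that for every bounded $\eta$-H\"older $\phi$ with $\mu\phi=0$, the solution $\psi=\int_0^\infty R_t\phi\,\dif t$ of the Poisson equation has a second derivative that is bounded on the unit ball. Then {\bf (H3)} holds.
\end{proposition}

\begin{proof}
We have $|R_t\phi(y)|\leq Ce^{-\eta\lambda_1t}\rho(y)\|\phi\|_{C^\eta}$. So the functionals
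$$
\phi\mapsto\|h\|^{-2}\big(\psi(h)+\psi(-h)-2\psi(0)\big),\qquad0<\|h\|<1,
$$
are continuous. They are pointwise bounded by assumption, and the Banach--Steinhaus theorem gives $\|\nabla^2\psi(0)\|\leq C\|\phi\|_{C^\eta}$. Let $s_n^2=\beta_{2,n}/(2\lambda_n)$ and
$$
\phi_n(y)=s_n^\eta\big(\cos(\<y,e_n\>/s_n)-e^{-1/2}\big).
$$
These functions are centered and bounded in $C^\eta$. The solution $\psi_n$ depends only on $\<y,e_n\>$, and its equation at $y=0$ reads $\frac12\beta_{2,n}\psi_n''(0)=-(1-e^{-1/2})s_n^\eta$. Hence $s_n^\eta\leq C\beta_{2,n}$, that is, $\beta_{2,n}\geq c\lambda_n^{-\eta/(2-\eta)}$. Remark \ref{rem}(ii) now applies.
\end{proof}

Positivity of the $\beta_{2,n}$ alone is not enough for averaging with order $1/2$. The coefficients in the next example satisfy the hypotheses of \cite{RXY} with $\eta=1/2$.

\begin{proposition}
Let $f(u,y)=y$, $g(u,y)={\rm sgn}(y)\min(|y|^{1/2},1)$ and $T=1$. There are a bounded connected open set $D\subset\mR^2$, a summable sequence $\beta_{2,n}>0$ and $y_0\in H$ with the following property. Either (\ref{froz}) does not have a unique invariant law, or $\eps^{-1/2}\sup_{t\leq1}\mE\|X^\eps_t-\bar X_t\|_{\cH^1}$ is unbounded as $\eps\to0$.
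\end{proposition}

\begin{proof}
{\bf Step 1.} We construct $D$ and $Q_2$. Take discs $D_k$, with centers $\xi_k$, radii $r_k$ and disjoint closures in the open unit disc, converging to a point of the unit circle. Obtain $D$ from the unit disc by removing each circle $\p D_k$ except for a short open arc. Every boundary point of $D$ lies on an arc in its complement, and so is regular.

Let $\vartheta=(-A)^{-1}1$ be the mean exit time, and put $\delta_k=e^{-1/r_k}$. Planar Brownian motion started in a short gap hits the adjacent arc quickly, with high probability. We can therefore make the gaps so short that $\vartheta\leq\delta_k$ on $\p D_k$. Each $e_n$ is bounded and $|e_n|\leq\lambda_n\|e_n\|_\infty\vartheta$. The maximum principle gives
$$
\sup_{D_k}|e_n|\leq\lambda_n\|e_n\|_\infty\delta_k+\lambda_nr_k^2\sup_{D_k}|e_n|.
$$
Since $r_k\to0$, the number $C_n:=\sup_k\delta_k^{-1}\sup_{D_k}|e_n|$ is finite. Choose summable $\beta_{2,n}>0$ with $\sum_nC_n\sqrt{\beta_{2,n}}\leq1/8$. Integration by parts and Doob's inequality give $\mE\sup_{t\leq S}|\<W_A(t),e_n\>|\leq4\sqrt{\beta_{2,n}S}$. By Markov's inequality, the event
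$$
\Omega_k:=\big\{|W_A|\leq\sqrt{\delta_k}\ \text{ on }[0,1/\delta_k]\times D_k\big\}
$$
has probability at least $1/2$.

\vspace{1mm}
\noindent{\bf Step 2.} We trap the fast motion. The function $\psi_k:=\frac1{256}(r_k^2-|\xi-\xi_k|^2)_+^2$ satisfies $\Delta\psi_k+g(\psi_k)=r_k^2/32$ in $D_k$. Let $Y$ solve (\ref{froz}) from $y_0:=\sum_k\psi_k$. The continuous function $z:=Y-W_A-\psi_k$ vanishes on $D_k$ at time $0$, and $z\geq-\vartheta\geq-\delta_k$ on $\p D_k$.

Work on $\Omega_k$, with $k$ large and $t\leq1/\delta_k$. As long as $z\geq-2\delta_k$ on $D_k$, we have $Y\geq\psi_k-3\sqrt{\delta_k}$ there. Since $g$ is nondecreasing and $\frac12$-H\"older with constant at most $2$,
$$
(\p_t-\Delta)z=g(Y)+\Delta\psi_k\geq r_k^2/32-4\delta_k^{1/4}\geq0\quad\text{in }D_k.
$$
The maximum principle then improves the bound to $z\geq-\delta_k$. By continuity, it holds up to time $1/\delta_k$. For $\eps=\delta_k$ and $Y^\eps_t=Y_{t/\eps}$, we conclude that
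$$
\int_0^1\<Y^\eps_t,\psi_k\>\dif t\geq cr_k^{10}\quad\text{on }\Omega_k.
$$
If the invariant law is unique, it is symmetric because $g$ is odd, and so $\bar F=0$. Subtracting (\ref{ave}) from (\ref{sys}) shows that the last integral equals
$$
\<\dot U^\eps_1-\dot{\bar U}_1,\psi_k\>+\int_0^1\<U^\eps_t-\bar U_t,\psi_k\>_{H^1}\,\dif t.
$$
The $\psi_k$ are bounded in $H^1$, so $\sup_{t\leq1}\mE\|X^\eps_t-\bar X_t\|_{\cH^1}\geq c|\log\eps|^{-10}$ along $\eps=\delta_k$.
\end{proof}

\end{document}
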